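\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\L{\Lambda}
\def\Span{{\rm Span\,}}

\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Head}[1]{\par\medskip\refstepcounter{num}{\bf #1 \thenum\ }}
\newcommand{\Th}{\Head{Theorem}}
\newcommand{\Pred}{\Head{Proposition}}
\newcommand{\Cor}{\Head{Corollary}}
\newcommand{\Def}{\par\medskip\refstepcounter{num}{\it Definition \thenum\ }}
\newcommand{\Note}{\par\medskip\refstepcounter{num}{\it Note \thenum\ }}
\newcommand{\Proof}{\par\smallskip{\bf Proof. }}
\newcommand{\Done}{\hfill$\Box$\par\medskip}
\newcommand{\Sec}[1]{\par\bigskip\bigskip\refstepcounter{section}%
{\bf \arabic{section}. #1}\par\nopagebreak\medskip}

\title{On spans and sets with large additive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
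Annotation.
\end{center}

{\it \small
Shkredov showed that if a finite subset $A$ of an Abelian group has at least $|A|^3/K$ additive quadruples,
then, under some restrictions on $K$ and $|A|$, at least $|A|/(2K^{1/2+\eps})$ of its elements
are $\{-1,0,1\}$--combinations of $O_\eps(K\log|A|)$ generators.
We give a short counting proof, which works with $\eps=0$, without the restrictions, and with at most $12K\log|A|$ generators.
The generators are chosen greedily, two at a time.
The proof needs no dissociated sets, no Fourier analysis and no auxiliary result except the pigeonhole principle.
}

\Sec{Introduction.}
\label{introduction}

Throughout the paper $G$ is an Abelian group, written additively, and logarithms are binary.
We call $(a_1,a_2,a_3,a_4)\in G^4$ an {\it additive quadruple} if
\begin{equation}\label{f:quadruple}
    a_1-a_2+a_3-a_4=0\,.
\end{equation}
The {\it additive energy} $T(A)$ of a finite set $A\subseteq G$ is the number of additive quadruples in $A^4$.
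After renaming the variables, it is also the number of solutions of $a_1+a_2=a_3+a_4$ in $A$.
Three entries of a quadruple determine the fourth, so $T(A)\le|A|^3$.
For a finite set $\L\subseteq G$ put
$$
    \Span\L=\Big\{\,\sum_{\lambda\in\L}\eps_\lambda\lambda~:~\eps_\lambda\in\{-1,0,1\}\,\Big\}\,.
$$

Sets of large energy, and in particular sets with small doubling, have a large part in the span of few elements.
This is the main result of I.D. Shkredov's paper \cite[Theorem 1.5]{Sh}.

\Th {\bf (Shkredov)}
\label{t:Shkredov}
{\it
Suppose that $\eps\in(0,1/2]$, that $A\subseteq G$ is finite with $|A|\ge2^{32/\eps}$, and that
$$
    1\le K\le\min\Big\{\Big(2^{-58}\eps^{-4}\frac{|A|}{\log|A|}\Big)^{1/(3/2+\eps)},\ |A|^{\eps}\Big\}\,.
$$
If $T(A)\ge|A|^3/K$, then some set $\L$ of size at most $2^{30}\eps^{-2}K\log|A|$ satisfies
$|A\cap\Span\L|\ge|A|/(2K^{1/2+\eps})$.
}
\medskip

A set is {\it dissociated} if its subset sums are all distinct.
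The proof in \cite{Sh} counts solutions of $a_1+\dots+a_k=a_1'+\dots+a_k'$ with $k$ of order $\log|A|$,
extracts a subset which is ``connected'' with respect to this count, and applies Rudin's inequality for dissociated sets.

T. Sanders \cite{Sanders} found a shorter proof of a stronger statement.
It combines Rudin's inequality, a decomposition lemma going back to Bourgain, and interpolation between $L^p$--norms.
Shkredov and S. Yekhanin \cite{SY} extended the result to the energy of two different sets and gave three proofs.
The first is again based on Rudin's inequality, and the second loses factors of $\log K$.
The third has no such loss and is combinatorial.
There a dissociated set is used to colour the edges of a bipartite graph, one passes to a subgraph with large minimal degrees,
and a binary tree is grown in this subgraph until it closes a cycle in which some colour occurs only once.
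Both papers reach the sharp bound $|A\cap\Span\L|\gg|A|/K^{1/3}$ with $|\L|\ll K\log|A|$.
For later developments see \cite{SS}.

We prove the following form of Theorem \ref{t:Shkredov}.

\Th
\label{t:main}
{\it
Suppose that $K\ge1$ and that $A\subseteq G$ is a finite set with $|A|\ge2$ and $T(A)\ge|A|^3/K$.
Then there is a set $\L\subseteq A$ with
$$
    |\L|\le12K\log|A|\qquad\mbox{and}\qquad|A\cap\Span\L|\ge\frac{|A|}{2\sqrt K}\,.
$$
}

Since $12\le2^{30}\eps^{-2}$ and $\sqrt K\le K^{1/2+\eps}$, this contains Theorem \ref{t:Shkredov}, constants included.
Apart from the constants, Theorem \ref{t:main} is known from \cite{Sanders}, and our contribution is the proof.
All the arguments above take for $\L$ a dissociated set, and their main work is to show that it cannot be large.
We have no such step.
We build $\L$ directly, and show that as long as the span covers too little,
two more generators increase the covered part by a factor of $1+3/(16K)$.

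The ingredients have well--known ancestors.
Enlarging a set of subset sums by one well--chosen translate at a time is an idea of Erd\H{o}s and Heilbronn \cite{EH};
compare also the cube doubling of Babai and Szemer\'edi \cite{BS}.
Passing to a densest subset is a standard device of graph theory, and a form of it is used in \cite{SY}.
Quadruples which cross a partition were considered in \cite[\S4]{Sh}, following Elekes and Ruzsa \cite{ER} and Konyagin,
although they play no part in the proof of Theorem \ref{t:Shkredov} given there (see Note \ref{n:connected}).

Section \ref{spans} describes one step of the construction, and in \S\ref{proof_main} we iterate it.
These two sections form the whole proof of Theorem \ref{t:main}.
Section \ref{other} is a supplement, which shows that the same step also recovers the exponent $1/3$.

\Sec{On the growth of spans in Abelian groups.}
\label{spans}

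Directly from the definition, $\Span\L$ contains $\L$ and $\L-\L$, it increases with $\L$, and
\begin{equation}\label{f:new_generator}
    (\Span\L)\pm z\subseteq\Span(\L\cup\{z\})\qquad\mbox{whenever } z\notin\L\,.
\end{equation}

\Def
For disjoint finite sets $X,Y\subseteq G$ put
$$
    M(X,Y)=T(X\cup Y)-T(X)-T(Y)\,.
$$
This is the number of {\it mixed} additive quadruples of $X\cup Y$, that is, of those with an entry in $X$ and an entry in $Y$.

\Pred
\label{pr:step}
{\it
Let $\L\subseteq B$ be finite subsets of $G$, and put $X=B\cap\Span\L$, $Y=B\setminus X$.
By adding at most two elements of $B$ to $\L$ one can obtain a set $\L'$ with
$$
    |B\cap\Span\L'|\ge|X|+\frac{M(X,Y)}{4|B|^2}\,.
$$
}
\Proof
Write $M=M(X,Y)$. We may assume that $M>0$.
If a mixed quadruple is read cyclically, then some entry from $X$ is followed by an entry from $Y$.
Equation (\ref{f:quadruple}) is invariant under cyclic shifts,
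so at least $M/4$ additive quadruples of $B$ have $a_1\in X$ and $a_2\in Y$.
At least $M/(4|B|^2)$ of these share the same pair $(a_3,a_4)$, and for them $a_2=a_1+t$, where $t=a_3-a_4$.
Thus the set
$$
    P=\{x\in X~:~x+t\in Y\}
$$
has at least $M/(4|B|^2)$ elements.

Choose $x_0\in P$, outside $\L$ if possible, and put $y_0=x_0+t$, $\L'=\L\cup\{x_0,y_0\}$.
Then
$$
    P-x_0\subseteq\Span(\L\cup\{x_0\})\,.
$$
Indeed, if $x_0\notin\L$ this follows from (\ref{f:new_generator}), and otherwise $P\subseteq\L$, so that $P-x_0\subseteq\L-\L$.
The element $y_0$ lies in $Y$, and hence not in $\L\cup\{x_0\}\subseteq X$.
By (\ref{f:new_generator}),
$$
    P+t=(P-x_0)+y_0\subseteq\Span\L'\,.
$$
So $\Span\L'$ contains $X$ together with $|P|$ elements of $Y$.
\Done

\Sec{The proof of the main result.}
\label{proof_main}

{\bf The proof of Theorem \ref{t:main}.}
Put $m=|A|$ and choose a nonempty set $B\subseteq A$ for which $d=T(B)/|B|$ is as large as possible.
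Then $d\ge m^2/K$, and $T(Y)\le d|Y|$ for every $Y\subseteq B$.

Start with any one--element set $\L\subseteq B$, and write $X=B\cap\Span\L$, $Y=B\setminus X$.
Suppose that $|X|<m/(2\sqrt K)$.
Then $T(X)\le|X|^3\le d|X|/4$, and therefore
$$
    M(X,Y)\ge d|B|-\frac{d|X|}{4}-d|Y|=\frac{3d|X|}{4}\ge\frac{3|B|^2|X|}{4K}\,.
$$
By Proposition \ref{pr:step} we can add at most two elements of $B$ to $\L$ so that $|X|$ is multiplied by at least $1+3/(16K)$.
Repeat this as long as $|X|<m/(2\sqrt K)$.
Initially $|X|\ge1$, and $1+u\ge2^u$ for $u\in[0,1]$, so after $s$ steps
$$
    m\ge|X|\ge2^{3s/(16K)}\,.
$$
Hence the process stops after at most $\frac{16}{3}K\log m$ steps.
At that moment $|A\cap\Span\L|\ge|X|\ge m/(2\sqrt K)$ and
$|\L|\le1+\frac{32}{3}K\log m\le12K\log m$.
\Done

As in \cite{Sh}, the case of small doubling follows at once.

\Cor
{\it
If $A\subseteq G$ is finite, $|A|\ge2$ and $|A+A|\le K|A|$,
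then some $\L\subseteq A$ of size at most $12K\log|A|$ satisfies $|A\cap\Span\L|\ge|A|/(2\sqrt K)$.
}
\Proof
The Cauchy--Schwarz inequality gives $T(A)\ge|A|^4/|A+A|\ge|A|^3/K$, so Theorem \ref{t:main} applies.
\Done

\Sec{Another choice of the dense subset.}
\label{other}

If the energy of a subset $B$ is compared with $|B|^2$ rather than with $|B|$, then the span keeps growing until it covers half of $B$.
The number of generators is then proportional to the number of covered elements, up to a logarithm,
and so the construction can be repeated on what is left.

\Pred
\label{pr:piece}
{\it
Suppose that $\theta\ge1$ and that $R\subseteq G$ is a finite set with $T(R)>\theta|R|^2$.
Then there are nonempty sets $\L\subseteq X\subseteq R$ with $X\subseteq\Span\L$ and
$|\L|\le18\,\theta^{-1}|X|\log|R|$.
}
\Proof
Let $B$ be a minimal subset of $R$ with $T(B)>\theta|B|^2$.
Since $T(B)\le|B|^3$, we have $|B|>\theta$, and in particular $|B|\ge2$.
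By minimality, every partition of $B$ into nonempty sets $X,Y$ satisfies
\begin{equation}\label{f:cut}
    M(X,Y)\ge\theta\,(|B|^2-|X|^2-|Y|^2)=2\theta|X||Y|\,.
\end{equation}
Start with a one--element set $\L\subseteq B$ and put $X=B\cap\Span\L$.
As long as $|X|\le|B|/2$, Proposition \ref{pr:step} and (\ref{f:cut}) allow us to multiply $|X|$ by at least
$1+\theta/(4|B|)\ge2^{\theta/(4|B|)}$ at the cost of two generators.
So we reach $|X|>|B|/2$ with
$$
    |\L|\le1+8\,\theta^{-1}|B|\log|B|\le9\,\theta^{-1}|B|\log|B|\le18\,\theta^{-1}|X|\log|R|\,,
$$
as required.
\Done

Up to the constants, the bound for the cardinality in the next theorem is in \cite{Sanders,SY},
and the bound for the energy is in \cite{SY}.

\Th
\label{t:third}
{\it
Under the assumptions of Theorem \ref{t:main} there is a set $\L\subseteq A$ with $|\L|\le288K\log|A|$ and
$T(A\cap\Span\L)\ge T(A)/16$.
In particular, $|A\cap\Span\L|\ge|A|/(16K)^{1/3}$.
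}
\Proof
Put $m=|A|$ and $\theta=m/(16K)$.
If $\theta<1$, take $\L=A$.
Otherwise start with $R=A$ and, while $T(R)>\theta|R|^2$, remove from $R$ the set $X$ given by Proposition \ref{pr:piece}.
We end with a partition $A=S\sqcup R$, where $S$ is the union of the removed sets and
$$
    T(R)\le\theta m^2\le T(A)/16\,.
$$
Let $\L$ be the union of the corresponding sets of generators.
Then $S\subseteq\Span\L$, and since the removed sets are disjoint, $|\L|\le18\,\theta^{-1}m\log m=288K\log m$.

It remains to use the standard inequality
\begin{equation}\label{f:triangle}
    T(A)^{1/4}\le T(S)^{1/4}+T(R)^{1/4}\,,
\end{equation}
which gives $|S|^3\ge T(S)\ge T(A)/16$.
To check (\ref{f:triangle}), let $r_{U\pm V}(z)$ be the number of pairs $(u,v)\in U\times V$ with $u\pm v=z$,
and let $\|\cdot\|$ be the norm of $\ell^2(G)$.
Then $\|r_{U+U}\|^2=\|r_{U-U}\|^2=T(U)$, and by the Cauchy--Schwarz inequality
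$$
    \|r_{S+R}\|^2=\sum_z r_{S-S}(z)\,r_{R-R}(z)\le T(S)^{1/2}T(R)^{1/2}\,.
$$
Taking norms in $r_{A+A}=r_{S+S}+2r_{S+R}+r_{R+R}$, we get $T(A)^{1/2}\le(T(S)^{1/4}+T(R)^{1/4})^2$.
\Done

\Note
\label{n:connected}
Let $e(X,Y)$ be the number of additive quadruples of $B=X\sqcup Y$ with $a_1\in X$, $a_2\in Y$.
In \cite[\S4]{Sh} a set $B$ is called strongly connected of degree $2$, with constant $C$,
if $e(X,Y)\ge C|X||Y|\,T(B)/|B|^2$ for all partitions.
The minimal set in the proof of Proposition \ref{pr:piece} has this property with $C=1/2$,
because $e(X,Y)\ge M(X,Y)/4$ and (\ref{f:cut}) remains true with $T(B)/|B|^2$ in place of $\theta$.
By an observation of Konyagin, recorded in \cite[\S4]{Sh}, a strongly connected set lies in one coset
of the subgroup generated by its popular differences.
Proposition \ref{pr:step} may be seen as a quantitative relative of that observation.

\Note
The proofs in \cite{Sanders,SY} also bound the size of every dissociated subset of the covered set.
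Theorem \ref{t:Shkredov} makes no such assertion, and neither do our theorems.
In general the largest dissociated subset of $\Span\L$ can exceed $|\L|$ by a logarithmic factor, see \cite{LY}.

\begin{thebibliography}{9}

\bibitem{BS}
{\it Babai L., Szemer\'edi E.}
On the complexity of matrix group problems I //
Proc. 25th IEEE Symposium on Foundations of Computer Science (1984), 229--240.

\bibitem{ER}
{\it Elekes G., Ruzsa I.Z.}
The structure of sets with few sums along a graph //
J. Combin. Theory Ser. A 113 (2006), 1476--1500.

\bibitem{EH}
{\it Erd\H{o}s P., Heilbronn H.}
On the addition of residue classes mod $p$ //
Acta Arith. 9 (1964), 149--159.

\bibitem{LY}
{\it Lev V.F., Yuster R.}
On the size of dissociated bases //
arXiv:1005.0155.

\bibitem{Sanders}
{\it Sanders T.}
On a theorem of Shkredov //
arXiv:0807.5100.

\bibitem{SS}
{\it Schoen T., Shkredov I.D.}
Additive dimension and a theorem of Sanders //
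J. Aust. Math. Soc. 100:1 (2016); arXiv:1404.2044.

\bibitem{Sh}
{\it Shkredov I.D.}
On sets with small doubling //
arXiv preprint, March 2007 (we follow its numbering).
Published as: On sets with small doubling property, Mat. Zametki 84:6 (2008).

\bibitem{SY}
{\it Shkredov I.D., Yekhanin S.}
Sets with large additive energy and symmetric sets //
J. Combin. Theory Ser. A 118 (2011); arXiv:1004.2294.

\end{thebibliography}

\end{document}
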